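\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\widehat{\mathcal H}}
\newcommand{\EE}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[A Dipper--James theorem for linear and unitary groups]
{Centres of group rings:\\ a Dipper--James theorem for the\\ finite linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the centre of the group ring of $GL_n(q)$ and of $U_n(q)$ over every commutative ring in which $q$ is invertible. It is generated by the coefficients of the characteristic polynomials of an explicit family of tame parameters. We also construct a homomorphism from the depth zero Hecke algebra of $p$-adic $GL_n$ onto the group ring of $GL_n(q)$, and prove that it maps centre onto centre.
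\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, let $\epsilon=\pm1$, and put $Q=\epsilon q$ and $A=\Z[1/p]$. Let $G_n$ be the general linear group $GL_n(q)$ if $\epsilon=1$, and the unitary group $U_n(q)\le GL_n(q^2)$ if $\epsilon=-1$. Throughout, $R$ is a commutative ring in which $q$ is invertible.

The Hecke algebra of $GL_n(q)$ with respect to a Borel subgroup contains the commuting Jucys--Murphy operators $\mathcal L_1,\dots,\mathcal L_n$. On the irreducible module labelled by a partition $\lambda$, a symmetric polynomial in these operators acts by its value at the numbers $q^{j-i}$, where $(i,j)$ runs over the boxes of $\lambda$. Dipper and James \cite{DJ} used these central elements to study blocks, and conjectured that they exhaust the centre. (If $q-1$ is not invertible, $\mathcal L_i$ is to be replaced by $(\mathcal L_i-1)/(q-1)$.) Francis and Graham \cite{FG} proved the conjecture.

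The Hecke algebra sees only the unipotent characters of $GL_n(q)$. Our purpose is to prove a theorem of the same kind for the whole group ring. For $k\ge1$ let $M_k=\{x\in\overline\F_q^\times\mid x^{Q^k}=x\}$, let $I$ be the inverse limit of these groups under the norm maps, and put
$$
W=I\rtimes\langle\sigma\rangle,\qquad \sigma s\sigma^{-1}=s^Q\quad(s\in I),
$$
where $\sigma$ has infinite order. If $\epsilon=1$, this is the tame Weil group of a local field with residue field $\F_q$. Let $\nu$ be the character of $W$ which is trivial on $I$ and takes $\sigma$ to $Q$. Let $\Theta$ be the set of orbits of $\xi\mapsto\xi^Q$ on the continuous complex characters of $I$. An orbit $\theta$ of size $d(\theta)$ gives a representation $\phi_\theta$ of $W$ with basis $v_\xi$ $(\xi\in\theta)$, where $sv_\xi=\xi(s)v_\xi$ and $\sigma v_{\xi^Q}=v_\xi$.

The irreducible characters $\chi_\lambda$ of $G_n$ are labelled by the partition-valued functions $\lambda$ on $\Theta$ with $\|\lambda\|:=\sum_\theta d(\theta)|\lambda(\theta)|=n$. We attach to $\chi_\lambda$ the $n$-dimensional representation
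\begin{equation}\label{eq:phi}
\phi_\lambda=\bigoplus_{\theta\in\Theta}\ \bigoplus_{(i,j)\in\lambda(\theta)}\phi_\theta\otimes\nu^{\,j-i}.
\end{equation}
For $w\in W$ and $r\ge0$, let $E_r(w)$ be the central element of $\C G_n$ which acts in the representation $\chi_\lambda$ by the scalar $\tr\bigwedge^r\phi_\lambda(w)$. For example, $E_r(\sigma)$ induces on the Hecke algebra the $r$th elementary symmetric polynomial in $\mathcal L_1,\dots,\mathcal L_n$.

\begin{thm}\label{thm:main}
All the elements $E_r(w)$ lie in $AG_n$, and their images generate the centre of $RG_n$ as an $R$-algebra. It suffices to take the elements $E_r(s\sigma^d)$ with $s\in I$, $r,d\ge1$ and $rd\le n$.
\end{thm}

In other words, a family of scalars indexed by the irreducible characters comes from a central element of $AG_n$ if and only if it is a polynomial over $A$ in the coefficients of the characteristic polynomials of the $\phi_\lambda(w)$. Thus \eqref{eq:phi} accounts for every congruence between central characters, modulo every power of every prime other than $p$. The distribution of characters into blocks, due to Fong and Srinivasan \cite{FoS}, is the first instance (Corollary~\ref{cor:blocks}).

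For symmetric groups, the corresponding theorem is due to Farahat and Higman \cite{FH}, Jucys \cite{Ju} and Murphy \cite{Mu}. Brundan \cite{Bru} extended it to degenerate cyclotomic Hecke algebras, and Hu, Mathas, Shi and Webster \cite{HMSW} have recently extended \cite{FG} to cyclotomic Hecke algebras. For the groups $G_n$, Wan and Wang \cite{WW} and Kannan and Ryba \cite{KR} have described how the structure constants of the centre vary with $n$. Integral descriptions in terms of the dual group are known for the endomorphism ring of the Gelfand--Graev module \cite{BK,He,LiS}, which sees one character in each Lusztig series. We know of no such earlier description of the full centre.

When $q-1$ is invertible, the theorem of Francis and Graham says that the evaluation map from the affine to the finite Hecke algebra is surjective on centres. This form of the theorem also lifts to the group. Let $F$ be a non-archimedean local field with ring of integers $\mathfrak o$, uniformiser $\varpi$ and residue field $\F_q$. Let $K_1$ be the kernel of $GL_n(\mathfrak o)\to GL_n(q)$. The \emph{depth zero Hecke algebra} $\HH_R$ is the convolution algebra of compactly supported, $K_1$-bi-invariant, $R$-valued measures on $GL_n(F)$. Its identity is the Haar probability measure $\ee$ of $K_1$, and the measures supported on $GL_n(\mathfrak o)$ form the subalgebra $R\,GL_n(q)$.

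For $1\le k\le n$ put $t_k=\diag(\varpi^{-1}1_k,1_{n-k})$. Let $U_k$ and $\bar U_k$ be the groups of upper and lower block unitriangular matrices in $GL_n(q)$ with blocks of sizes $k$ and $n-k$, and let $\ee_{U_k}$ and $\ee_{\bar U_k}$ be their averages in the group ring. Let $c_k$ be the average of the $q^{k(k-1)}$ matrices $\diag(u,1_{n-k})$ with $u\in GL_k(q)$ unipotent.

\begin{thm}\label{thm:padic}
There is a unique $R$-algebra homomorphism $\psi:\HH_R\to R\,GL_n(q)$ which is the identity on $R\,GL_n(q)$ and satisfies
$$
\psi(\ee\, t_k\,\ee)=c_k\,\ee_{U_k}\ee_{\bar U_k}\qquad(1\le k\le n).
$$
It maps the centre of $\HH_R$ onto the centre of $R\,GL_n(q)$.
\end{thm}

In particular, every $R\,GL_n(q)$-module $V$ is, functorially, the space of $K_1$-fixed vectors of a smooth representation, namely $R[GL_n(F)/K_1]\otimes_{\HH_R}V$.

We deduce the statements about centres from a result which treats all ranks together. Let $\Phi$ be the set of orbits of $x\mapsto x^Q$ on $\overline\F_q^\times$. For $f\in\Phi$ of size $d=d(f)$, choose $s\in I$ whose image in $M_d$ lies in $f$, and put $w_f=s\sigma^d$. Let $\Lambda$ be the tensor product over $f\in\Phi$ of the rings of symmetric functions over $A$ in alphabets $X_f$, graded so that $e_r(X_f)$ has degree $rd(f)$. Define a ring homomorphism
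$$
\zeta_n:\Lambda\to Z(\C G_n),\qquad e_r(X_f)\mapsto E_r(w_f).
$$

\begin{thm}\label{thm:ranks}
For each $n$, the maps $\zeta_0,\dots,\zeta_n$ give an isomorphism of $A$-modules
$$
\Lambda_{\le n}\longrightarrow Z(AG_0)\times Z(AG_1)\times\dots\times Z(AG_n).
$$
\end{thm}

To prove this, we express $\zeta_n$ in the basis of class sums by means of one operator $\Gamma=\tau\nabla\tau$, which does not depend on $n$. The operator $\tau$ has the orders of the groups $G_m$ in its denominators. The main point is that these denominators cancel in $\Gamma$. For $GL_n(q)$ we show that the entries of $\Gamma$ count orbits of a free action. The unitary case follows by approximating $-q$ by primes.

The remaining sections are arranged as follows.
\begin{enumerate}\setcounter{enumi}{1}
\item Compute the traces of the representations $\phi_\lambda$.
\item Recall the characters of $G_n$, and find the elements $E_r(\sigma)$.
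\item Establish an identity for Schur functions.
\item Expand $\zeta_n$ in class sums, using $\Gamma$.
\item Show that $\Gamma$ is invertible over $A$.
\item Construct $\psi$.
\item Prove the three theorems and recover the blocks.
\end{enumerate}

\section{Tame parameters}

The group $M_k$ is cyclic of order $\epsilon^k(Q^k-1)$. The norm map $M_{km}\to M_k$ raises an element to the power $1+Q^k+\dots+Q^{k(m-1)}$. It is surjective, and its kernel consists of the $(Q^k-1)$th powers. Hence the character group $\widehat M_k$ is the union of the orbits $\theta\in\Theta$ with $d(\theta)\mid k$. We write $\langle\xi,x\rangle_k$ for the pairing between $\widehat M_k$ and $M_k$; it depends on $k$.

For a partition $\mu$ put
$$
B_\mu(v)=\sum_{(i,j)\in\mu}v^{j-i}\quad\text{and}\quad c(\mu)=\sum_{(i,j)\in\mu}(j-i).
$$
If $\xi\in\theta$, we also write $\lambda(\xi)$ for $\lambda(\theta)$.

\begin{lem}\label{lem:trace}
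Let $w=s\sigma^k$ with $k\ge1$, and let $x$ be the image of $s$ in $M_k$. For $m\ge1$,
$$
\tr\phi_\lambda(w^m)=\sum_{\xi\in\widehat M_{km}}\langle\xi,x\rangle_{km}\,B_{\lambda(\xi)}(Q^{km}).
$$
\end{lem}

\begin{proof}
We have $w^m=s'\sigma^{km}$ with $s'=s^{1+Q^k+\dots+Q^{k(m-1)}}$. The image of $s'$ in $M_{km}$ is the norm of the image of $s$, so it is $x$. The trace of $s'\sigma^{km}$ on $\phi_\theta$ is $\sum_{\xi\in\theta}\xi(s')$ if $d(\theta)\mid km$, and is zero otherwise.
\end{proof}

In particular, $\zeta_n$ does not depend on the choice of the $w_f$.

Table~\ref{tab} gives some eigenvalues for $GL_2(q)$. Comparing it with the character table, one finds that if $s$ maps to $x\in M_2\setminus M_1$, then the sum of the matrices with eigenvalues $x,x^q$ is $q(E_1(s\sigma)-E_1(s))$.

\begin{table}[ht]
\caption{Eigenvalues of some $E_r(w)$ for $GL_2(q)$.}\label{tab}
\begin{tabular}{lllll}
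$\chi_\lambda(1)$&$\phi_\lambda$&$E_1(s)$&$E_1(s\sigma)$&$E_2(\sigma)$\\ \hline
$1$&$\xi\oplus\xi\nu$&$2\xi(s)$&$(1+q)\xi(s)$&$q$\\
$q$&$\xi\oplus\xi\nu^{-1}$&$2\xi(s)$&$(1+q^{-1})\xi(s)$&$q^{-1}$\\
$q+1$&$\xi\oplus\eta$&$\xi(s)+\eta(s)$&$\xi(s)+\eta(s)$&$1$\\
$q-1$&$\phi_{\{\xi,\xi^q\}}$&$\xi(s)+\xi(s)^q$&$0$&$-1$
\end{tabular}
\end{table}

\section{The characteristic map}

We follow \cite{Mac} for symmetric functions. Square brackets denote plethystic substitution, in which $p_r$ raises each of $Q,v,t,z$ to the $r$th power, and $\Omega=\sum_{r\ge0}h_r=\exp\sum_{r\ge1}p_r/r$. We write $X_1$ for the alphabet of the orbit $\{1\}$, and $\Lambda^\C$ for $\C\otimes_A\Lambda$.

For $x\in M_k$ in the orbit $f$, put $p_k(x)=p_{k/d(f)}(X_f)$. For $\xi\in\widehat M_k$ put
\begin{equation}\label{eq:fourier}
p_k(\xi)=\sum_{x\in M_k}\langle\xi,x\rangle_k^{-1}\,p_k(x).
\end{equation}
Define alphabets $Y_\theta$ by $p_r(Y_\theta)=p_{rd(\theta)}(\xi)$ for $\xi\in\theta$. By Fourier inversion, $\Lambda^\C$ is also the tensor product of the rings of symmetric functions in the $Y_\theta$. It has the basis $S_\lambda=\prod_\theta s_{\lambda(\theta)}(Y_\theta)$.

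The conjugacy classes of $G_n$ are labelled, through the Jordan form, by the partition-valued functions $\mu$ on $\Phi$ with $\sum_fd(f)|\mu(f)|=n$. We identify the characteristic function of the class $\mu$ with
$$
\prod_{f\in\Phi}Q^{-d(f)\,n(\mu(f))}P_{\mu(f)}(X_f;Q^{-d(f)}),
$$
where $P_\rho$ is the Hall--Littlewood function and $n(\rho)=\sum(i-1)\rho_i$. The $P_\rho(X;t)$ form a basis of the symmetric functions over $\Z[t]$. So \emph{$\Lambda_n$ is the module of $A$-valued class functions on $G_n$}. For example, the characteristic function of the identity is $Q^{-\binom n2}e_n(X_1)$.

The next theorem is due to Green \cite{Gr} for $\epsilon=1$. For $\epsilon=-1$ it is Ennola duality \cite{LuS,Ka}. We take its form from \cite[Chapter IV]{Mac} and \cite{TV}, transposing the partitions so that the trivial character is labelled by a row.

\begin{thm}\label{thm:green}
The irreducible characters of $G_n$ can be labelled so that $S_\lambda=\pm\overline{\chi_\lambda}$ whenever $\|\lambda\|=n$. If $\epsilon=1$, the sign is $\prod_\theta(-1)^{(d(\theta)-1)|\lambda(\theta)|}$, and multiplication in $\Lambda$ is Harish-Chandra induction.
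\end{thm}

This fixes the labelling used in the Introduction. If $y=\sum_g\alpha(g)g$ is central in $\C G_n$, write $\ch(y)=\alpha\in\Lambda^\C_n$, and let $\omega_\lambda(y)$ be the scalar by which $y$ acts in $\chi_\lambda$.

Summing \eqref{eq:fourier} over $\xi$ gives $|M_k|\,p_k(X_1)$. Hence, for any scalars $a_1,a_2,\dots$,
\begin{equation}\label{eq:exp}
\prod_\theta\exp\sum_{r\ge1}\frac{a_{rd(\theta)}}{r}\,p_r(Y_\theta)
=\exp\sum_{k\ge1}\frac{\epsilon^k(Q^k-1)a_k}{k}\,p_k(X_1).
\end{equation}
Taking $a_k=1/(1-Q^k)$, we obtain a series
\begin{equation}\label{eq:E}
\EE:=\prod_\theta\Omega\Big[\frac{Y_\theta}{1-Q^{d(\theta)}}\Big]=\sum_{n\ge0}(-\epsilon)^ne_n(X_1).
\end{equation}
Let $\gamma_\lambda=\prod_\theta s_{\lambda(\theta)}[1/(1-Q^{d(\theta)})]$ be the coefficient of $S_\lambda$ in $\EE$.

\begin{lem}\label{lem:eigen}
If $y\in Z(\C G_n)$, then
$$
\sum_{\|\lambda\|=n}\omega_\lambda(y)\,\gamma_\lambda S_\lambda=(-\epsilon)^nQ^{\binom n2}\ch(y).
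$$
\end{lem}

\begin{proof}
For $y=1$ this is \eqref{eq:E}. The identity is the sum of the primitive central idempotents, and $\ch$ takes the idempotent of $\chi_\lambda$ to a multiple of $S_\lambda$. So the formula holds for each of these idempotents, and they span the centre.
\end{proof}

We can now write down the elements $E_r(\sigma)$. The sum of all unipotent elements, which appears at $z=0$, has been studied for general reductive groups; see \cite{Sp}.

\begin{prop}\label{prop:unip}
With $u$ running over the unipotent elements of $G_n$,
$$
\sum_{r=0}^n(-z)^{n-r}E_r(\sigma)=Q^{-\binom n2}\sum_u\ \prod_{0\le i<\dim\ker(u-1)}(1-Q^iz)\;u.
$$
In particular $E_n(\sigma)=Q^{-\binom n2}\sum_uu$. This element is a unit of $Z(AG_n)$.
\end{prop}

\begin{proof}
The characteristic polynomial of $\sigma$ on $\phi_\theta\otimes\nu^c$ is $z^d-Q^{dc}$, where $d=d(\theta)$. By \cite[I.3, Ex.~3]{Mac},
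$$
s_\mu\Big[\frac{z-1}{1-v}\Big]=s_\mu\Big[\frac1{1-v}\Big]\prod_{(i,j)\in\mu}(z-v^{j-i}).
$$
Therefore $\sum_\lambda\det(z-\phi_\lambda(\sigma))\gamma_\lambda S_\lambda$ is the left side of \eqref{eq:exp} for $a_k=(z^k-1)/(1-Q^k)$. So it equals $\sum_n\epsilon^nh_n[(1-z)X_1]$. By \cite[III.2, Ex.~1 and III (4.4)]{Mac},
\begin{equation}\label{eq:hn}
h_n[(1-z)X_1]=\sum_{\mu\vdash n}Q^{-n(\mu)}P_\mu(X_1;Q^{-1})\prod_{0\le i<\ell(\mu)}(1-Q^iz).
\end{equation}
The formula now follows from Lemma~\ref{lem:eigen}. Multiplication by $E_n(\sigma)$ is an endomorphism of the free $A$-module $Z(AG_n)$. Its eigenvalues $\det\phi_\lambda(\sigma)$ are powers of $q$ up to sign, so its determinant is a unit.
\end{proof}

\section{An identity for Schur functions}\label{sec:schur}

In this section there is one alphabet $Y$, the coefficients lie in $\mathbb Q(v)$, and $\langle\,,\rangle$ is the form for which the Schur functions are orthonormal.

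\begin{defn}
Let $\tau_v$ and $\nabla_v$ be the linear operators given by
$$
\tau_v\alpha=\alpha\Big[Y+\frac v{1-v}\Big]\quad\text{and}\quad \nabla_vs_\mu=(-1)^{|\mu|}v^{c(\mu)}s_\mu .
$$
\end{defn}

The following is a rearrangement of the Schur function case of an identity of Garsia, Haiman and Tesler \cite{GHT}. Since the normalisation matters later, we give a proof.

\begin{prop}\label{prop:schur}
For every symmetric function $\alpha$ and partition $\lambda$,
$$
\Big\langle\Omega\Big[\frac Y{1-v}\Big]\,\tau_v\nabla_v\tau_v\alpha,\ s_\lambda\Big\rangle
=\alpha\big[(v-1)B_\lambda(v)\big]\ s_\lambda\Big[\frac1{1-v}\Big].
$$
\end{prop}

\begin{proof}
Put $t=v^{-1}$ and work in $\mathbb Q((t))$. Let $a=1/(1-v)=-t/(1-t)$ and $b=v/(1-v)=-1/(1-t)$. The sum
$$
J(\mu)=\sum_\eta s_{\eta/\mu}[a]\,s_{\eta/\lambda}[b]
$$
converges, because $s_{\eta/\mu}[a]$ is divisible by $t^{|\eta|-|\mu|}$. By \cite[I.5, Ex.~26]{Mac},
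\begin{equation}\label{eq:J}
J(\mu)=\Omega[ab]\sum_\rho s_{\lambda/\rho}[a]\,s_{\mu/\rho}[b]
=\Omega[ab]\,\big\langle\Omega[aY]\,\tau_vs_\mu,\ s_\lambda\big\rangle,
\end{equation}
and $\Omega[ab]$ is a power series in $t$ with constant term $1$.

Let $N\ge\ell(\lambda),\ell(\mu)$, and let $J_N(\mu)$ be the sum of the terms of $J(\mu)$ with $\ell(\eta)\le N$. Put $l_i=\lambda_i-i$ and $m_j=\mu_j-j$. The Jacobi--Trudi and Cauchy--Binet formulae give
$$
J_N(\mu)=\det\Big(\sum_{k\in\Z}h_{k-m_j}[a]\,h_{k-l_i}[b]\Big)_{1\le i,j\le N}.
$$
The $(i,j)$ entry is the coefficient of $z^{l_i-m_j}$ in
$$
\prod_{r\ge1}(1-t^rz)(1-t^{r-1}z^{-1})=\prod_{r\ge1}(1-t^r)^{-1}\sum_{k\in\Z}(-1)^kt^{\binom{k+1}2}z^k,
$$
where we have used Jacobi's triple product. Now $\binom{l-m+1}2=\binom{l+1}2+\binom m2-lm$. So, up to a factor independent of $\mu$, the determinant is
$$
\prod_{j=1}^N(-1)^{m_j}t^{\binom{m_j}2}\cdot\det\big(v^{l_im_j}\big).
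$$
We have $\sum_j\big(\binom{m_j}2-\binom{-j}2\big)=c(\mu)-|\mu|$. The expression for $s_\mu$ as a quotient of alternants therefore gives
$$
J_N(\mu)=J_N(\emptyset)\,(-1)^{|\mu|}v^{-c(\mu)}s_\mu(v^{l_1+1},\dots,v^{l_N+1}).
$$
Let $N\to\infty$. Since $\sum_{i\ge1}v^{l_i+1}=(v-1)B_\lambda(v)-b$, equation \eqref{eq:J} shows that
$$
\big\langle\Omega[aY]\,\tau_v\beta,\ s_\lambda\big\rangle=(\nabla_v^{-1}\beta)\big[(v-1)B_\lambda(v)-b\big]\ s_\lambda[a]
$$
for $\beta=s_\mu$, and hence for all $\beta$. Take $\beta=\nabla_v\tau_v\alpha$.
\end{proof}

\section{Expansion in class sums}

The entries of $\tau_v$ and $\nabla_v$ have poles only at $0$ and at roots of unity, so we may specialise $v$ to a positive power of $Q$.

\begin{defn}
Let $\tau$ and $\nabla$ be the operators on $\Lambda^\C$ which act on the tensor factor belonging to $Y_\theta$ as $\tau_v$ and $\nabla_v$ with $v=Q^{d(\theta)}$. Put $\Gamma=\tau\nabla\tau$.
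\end{defn}

By \eqref{eq:fourier}, $\tau$ is the ring automorphism which adds $Q^k/(1-Q^k)$ to $p_k(X_1)$ and fixes the other alphabets $X_f$. The eigenvalue of $\nabla$ on $S_\lambda$ is $\det(-\phi_\lambda(\sigma))$. So by Proposition~\ref{prop:unip}, for $\alpha\in\Lambda^\C_n$ and $g\in G_n$,
\begin{equation}\label{eq:nabla}
(\nabla\alpha)(g)=(-1)^nQ^{-\binom n2}\sum_{u\text{ unipotent}}\alpha(gu),
\end{equation}
and $\nabla$ is an automorphism of $\Lambda_n$. In particular $\Gamma$ is defined over $\mathbb Q$. It does not raise degree, and its diagonal blocks are those of $\nabla$.

\begin{thm}\label{thm:expand}
If $\alpha\in\Lambda_j$, the component of degree $n$ of $\EE\cdot\Gamma\alpha$ is
$$
\epsilon^j(-\epsilon)^nQ^{\binom n2}\ch\zeta_n(\alpha).
$$
\end{thm}

\begin{proof}
Let $\|\lambda\|=n$, and extend $\zeta_n$ linearly to $\Lambda^\C$. The homomorphism $\omega_\lambda\zeta_n$ specialises $X_f$ to the eigenvalues of $\phi_\lambda(w_f)$. By Lemma~\ref{lem:trace} it takes $p_k(x)$ to $\sum_\xi\langle\xi,x\rangle_kB_{\lambda(\xi)}(Q^k)$. By \eqref{eq:fourier} it takes $p_k(\xi)$ to $\epsilon^k(Q^k-1)B_{\lambda(\xi)}(Q^k)$. Hence $\epsilon^j\omega_\lambda\zeta_n(\alpha)$ is the value of $\alpha$ under the substitutions
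$$
Y_\theta\mapsto(Q^{d(\theta)}-1)B_{\lambda(\theta)}(Q^{d(\theta)}).
$$
Apply Proposition~\ref{prop:schur} in each tensor factor. It shows that the coefficient of $S_\lambda$ in $\EE\cdot\Gamma\alpha$ is $\epsilon^j\omega_\lambda(\zeta_n(\alpha))\gamma_\lambda$. Now use Lemma~\ref{lem:eigen}.
\end{proof}

\section{The integrality of $\Gamma$}

Until Theorem~\ref{thm:integral} we assume that $\epsilon=1$. Let $V_k\subseteq\F_q^n$ be the span of the first $k$ basis vectors. For $a\in G_k$ and a $k\times m$ matrix $x$ over $\F_q$, put
$$
a_x=\begin{pmatrix}a&x\\0&1_m\end{pmatrix}.
$$
The value of an element of $\Lambda^\C$ at $a\in G_k$ means the value of its component of degree $k$.

\begin{lem}\label{lem:tau}
Let $n=k+m$, $\alpha\in\Lambda^\C_n$ and $a\in G_k$. Then
\begin{align*}
(\tau\alpha)(a)&=\frac{(-1)^mq^{\binom{m+1}2-km}}{|G_m|}\sum_x\alpha(a_x),\\
(\tau^{-1}\alpha)(a)&=\frac{q^{m-km}}{|G_m|}\sum_{x,u}\alpha\begin{pmatrix}a&x\\0&u\end{pmatrix},
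\end{align*}
where $x$ runs over the $k\times m$ matrices and $u$ over the unipotent elements of $G_m$.
\end{lem}

\begin{proof}
The $S_\lambda$ are orthonormal for the form $|G_n|^{-1}\sum_g\alpha(g)\beta(g^{-1})$. Hence $\tau^{\pm1}$ is adjoint to multiplication by the series \eqref{eq:exp} with $a_r=\pm q^r/(1-q^r)$. These two series are
$$
\sum_m(-q)^me_m(X_1)\quad\text{and}\quad\sum_mq^mh_m(X_1).
$$
Here $e_m(X_1)$ is $q^{\binom m2}$ times the characteristic function of the identity. By \eqref{eq:hn}, $h_m(X_1)$ is the characteristic function of the unipotent set. Finally, the adjoint of Harish-Chandra induction is Harish-Chandra restriction, which averages over the $q^{km}$ matrices $x$.
\end{proof}

\begin{defn}
For $n=k+m$, let $\mathcal P(k,n)$ be the set of pairs $(x,u)$ in which $x$ is a $k\times m$ matrix, $u\in G_n$ is unipotent, and no proper $u$-stable subspace of $\F_q^n$ contains $V_k$.
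\end{defn}

The group $G_m$, embedded as $\diag(1_k,G_m)$, acts on $\mathcal P(k,n)$ by conjugating $a_x$ and $u$. \emph{This action is free}, since a matrix which commutes with $u$ and fixes $V_k$ pointwise fixes the whole of $\sum_iu^iV_k=\F_q^n$.

The next proof sorts pairs by the subspace that $V_k$ generates. This device is familiar from counting points of framed moduli spaces; compare \cite{Re}.

\begin{prop}\label{prop:count}
Let $n=k+m$, $\alpha\in\Lambda^\C_n$ and $a\in G_k$. Then
$$
(\Gamma\alpha)(a)=(-1)^kq^{m(1-2k)-\binom k2}\sum_{(x,u)\in\mathcal P(k,n)/G_m}\alpha(a_xu).
$$
\end{prop}

\begin{proof}
The right side is a class function of $a$. Let $\Gamma^*$ be the operator on $\Lambda^\C$ which it defines. We must show that $\tau\nabla=\Gamma^*\tau^{-1}$. By \eqref{eq:nabla}, Lemma~\ref{lem:tau} and the equation $\binom n2=\binom k2+\binom m2+km$,
\begin{equation}\label{eq:taunabla}
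(\tau\nabla\alpha)(a)=\frac{(-1)^kq^{m(1-2k)-\binom k2}}{|G_m|}\sum_{x,u}\alpha(a_xu),
\end{equation}
where $u$ runs over all unipotent elements of $G_n$.

Sort the terms by the smallest $u$-stable subspace $V'$ containing $V_k$. Let $j=\dim V'$, $i=j-k$ and $l=n-j$, so that $m=i+l$. The subspaces of dimension $j$ containing $V_k$ form one $G_m$-orbit, of size $|G_m|/(|G_i||G_l|q^{il})$. They all contribute equally, so consider $V'=V_j$. Write $x=(x'\ x'')$, where $x'$ has $i$ columns. The terms in question are those with
$$
u=\begin{pmatrix}u'&y\\0&u''\end{pmatrix},
$$
where $(x',u')\in\mathcal P(k,j)$, the matrix $u''\in G_l$ is unipotent, and $x''$ and $y$ are arbitrary. For such a term,
$$
a_xu=\begin{pmatrix}a_{x'}u'&y'\\0&u''\end{pmatrix},\qquad
y'=a_{x'}y+\begin{pmatrix}x''u''\\0\end{pmatrix}.
$$
As $y$ runs over all $j\times l$ matrices, so does $y'$. There are $q^{kl}$ choices for $x''$. By Lemma~\ref{lem:tau}, the sum of $\alpha(a_xu)$ over $x''$, $y$ and $u''$ is therefore
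$$
q^{kl}\,q^{(j-1)l}\,|G_l|\,(\tau^{-1}\alpha)(a_{x'}u').
$$
Since $-il+kl+(j-1)l=l(2k-1)$, equation \eqref{eq:taunabla} becomes
$$
(\tau\nabla\alpha)(a)=\sum_{j=k}^n\frac{(-1)^kq^{(j-k)(1-2k)-\binom k2}}{|G_{j-k}|}\sum_{(x',u')\in\mathcal P(k,j)}(\tau^{-1}\alpha)(a_{x'}u').
$$
As $G_{j-k}$ acts freely on $\mathcal P(k,j)$, this is $(\Gamma^*\tau^{-1}\alpha)(a)$.
\end{proof}

\begin{thm}\label{thm:integral}
For either value of $\epsilon$ and every $n$, the operator $\Gamma$ restricts to an automorphism of the $A$-module $\Lambda_{\le n}$.
\end{thm}

\begin{proof}
The operator is block triangular, and its diagonal blocks are invertible over $A$. So it suffices to show that its entries lie in $A$. For $\epsilon=1$ this follows from Proposition~\ref{prop:count}.

Let $\epsilon=-1$. We take matrices with respect to the monomials in the $e_r(X_f)$. The entries of $\Gamma$ are rational, and we must show that they are integral at each prime $\ell\ne p$. Keeping the alphabets $Y_\theta$ fixed, replace $Q^{d(\theta)}$ by $v^{d(\theta)}$ in the definition of $\Gamma$, and call the resulting operator on $\Lambda^\C_{\le n}$ by the name $\Gamma(v)$. Its entries are rational functions of $v$ over a cyclotomic field, with poles only at $0$ and at roots of unity, and $\Gamma(Q)=\Gamma$.

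Put $N=\prod_{k\le n}|M_k|$. We claim that if $q'$ is a prime with $q'\equiv Q\pmod{N^2}$, then $\Gamma(q')$ has entries in $\Z[1/q']$. Granting this, use Dirichlet's theorem to choose such primes with $q'\equiv Q\pmod{N^2\ell^a}$ for $a=1,2,\dots$. The matrices $\Gamma(q')$ are integral at $\ell$ and converge $\ell$-adically to $\Gamma$, which proves the theorem.

To prove the claim, we mark with a dash the objects attached to the groups $GL_m(q')$. Write $\overline\F_{q'}^\times=C\times D$, where the orders of the elements of $C$ divide powers of $N$ and those of $D$ are prime to $N$. Correspondingly $M'_k=C_k\times D_k$. For $k\le n$, the quotient $(q'^k-1)/(Q^k-1)$ is an integer congruent to $1$ modulo $N$, so $|C_k|=|M_k|$. Choose an isomorphism between the groups of $N$th roots of unity in $\overline\F_q$ and $\overline\F_{q'}$. It carries $Q$th powers to $q'$th powers. It therefore identifies $M_k$ with $C_k$ for all $k\le n$, compatibly with inclusions and norms. Extending characters trivially on $D_k$, we regard the orbits $\theta\in\Theta$ of size at most $n$ as elements of $\Theta'$ of the same size.

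On the subalgebra generated by $\Lambda^\C_{\le n}$, define a ring homomorphism $\iota$ into $\Lambda'^{\,\C}$ by
$$
\iota\,p_k(x)=\sum_{y\in D_k}p'_k(xy)\qquad(x\in M_k,\ k\le n).
$$
By \eqref{eq:fourier}, $\iota\,p_r(Y_\theta)=p_r(Y'_\theta)$ whenever $rd(\theta)\le n$. Hence $\iota\,\Gamma(q')=\Gamma'\iota$ in degrees at most $n$.

The map $\iota$ is defined over $\Z$. Indeed, let $x\in f$, and let $f'\in\Phi'$ be an orbit whose projection to $C$ is $f$. Put $b(f')=d(f')/d(f)$. Then $f'$ has $b(f')$ elements of the form $xy$ with $y\in D$, and they lie in $M'_{rd(f)}$ exactly when $b(f')\mid r$. Taking logarithms, we see that in degrees at most $n$,
$$
\sum_{r\ge0}\iota\,h_r(X_f)\,z^r=\prod_{f'}\ \sum_{r\ge0}h_r(X'_{f'})\,z^{r\,b(f')},
$$
the product being over all such $f'$.

Let $\kappa$ be the homomorphism which takes $X'_f$ to $X_f$ if $f\subseteq C$ has size at most $n$, and sets all other alphabets to zero. It is defined over $\Z$, and $\kappa\iota=1$. So $\Gamma(q')=\kappa\,\Gamma'\iota$. The claim follows from the case $\epsilon=1$.
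\end{proof}

\section{The evaluation homomorphism}\label{sec:psi}

In this section $\epsilon=1$. We extend each $\chi_\lambda$ to a module for $\HH_\C$, and compute the action of the generators. We use the standard theory of smooth complex representations of $GL_n(F)$ \cite{BZ,Ze}, and write $\times$ for normalised parabolic induction.

Let $\theta\in\Theta$ and $d=d(\theta)$. A single box at $\theta$ labels a cuspidal representation of $G_d$. Inflate it to $GL_d(\mathfrak o)$, let the scalar $\varpi$ act by $(-1)^{d-1}$, and induce compactly to $GL_d(F)$. The result is an irreducible supercuspidal representation $\rho_\theta$. For integers $a\le b$, let $\delta_\theta[a,b]$ be the essentially square-integrable representation with cuspidal support $\{\rho_\theta|\det|^c\mid a\le c\le b\}$. As usual, $\delta_\theta[a,a-1]=1$ and $\delta_\theta[a,b]=0$ for $b<a-1$.

\begin{defn}
For a partition $\mu$ with conjugate $\mu'$, let $L_\theta(\mu)$ be the Langlands quotient attached to the representations $\delta_\theta[j-\mu'_j,\,j-1]$ $(1\le j\le\mu_1)$. For $\|\lambda\|=n$, let $\pi^0_\lambda$ be the product, under $\times$, of the $L_\theta(\lambda(\theta))$, and put
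$$
\pi_\lambda=\pi^0_\lambda\otimes|\det|^{(1-n)/2}.
$$
\end{defn}

No two of the $\rho_\theta$ are unramified twists of each other, so $\pi^0_\lambda$ is irreducible. Its cuspidal support consists of the $\rho_\theta|\det|^{j-i}$ with $(i,j)\in\lambda(\theta)$, and this multiset determines $\lambda$. Each $L_\theta(\mu)$ is a ladder representation in the sense of \cite{LM}. We need four published facts.

\begin{enumerate}
\item[(a)] The space $\delta_\theta[a,b]^{K_1}$ affords the generalised Steinberg character, which is labelled by a column of length $b-a+1$ at $\theta$; see \cite{SZ}.
\item[(b)] In the Grothendieck ring, $L_\theta(\mu)=\det\big(\delta_\theta[i-\mu'_i,\,j-1]\big)_{i,j}$ \cite{LM}.
\item[(c)] Take the normalised Jacquet module of $L_\theta(\mu)$ for the upper triangular parabolic subgroup with two blocks, the first of size $k$. It has one composition factor for each partition $\eta\subseteq\mu$ with $d(\theta)|\eta|=k$, and no others. This factor has the form $L_\theta(\eta)\otimes\pi'$ \cite{KL}.
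\item[(d)] Let $\pi$ be admissible, and let $N$ be the unipotent radical of such a parabolic subgroup. The projection of $\pi$ onto the coinvariants $\pi_N$ is injective on $(\pi^{K_1})^{U_k}$ \cite[Prop.~6.7]{MP}.
\end{enumerate}

\begin{lem}\label{lem:fixed}
The $G_n$-module $\pi_\lambda^{K_1}$ is irreducible, with character $\chi_\lambda$.
\end{lem}

\begin{proof}
The functor of $K_1$-fixed vectors is exact. By the Iwasawa decomposition it takes $\times$ to Harish-Chandra induction. Now combine (a), (b) and Theorem~\ref{thm:green} with the formula $s_\mu=\det(e_{\mu'_i-i+j})$.
\end{proof}

\begin{lem}\label{lem:jacquet}
Let $N$ be as in \textup{(d)}. The elements $t_k$ and $c_k$ act in the same way on the image of $\pi_\lambda^{K_1}$ in $(\pi_\lambda)_N$.
\end{lem}

\begin{proof}
By (c) and the geometric lemma \cite{BZ}, the normalised Jacquet module of $\pi^0_\lambda$ has a filtration with quotients $\pi^0_\mu\otimes\pi'_\mu$. There is one for each $\mu$ with $\|\mu\|=k$ and $\mu(\theta)\subseteq\lambda(\theta)$ for all $\theta$. The $\pi^0_\mu$ have distinct cuspidal supports, so the Bernstein centre of $GL_k(F)$ splits this filtration.

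On the summand belonging to $\mu$, the element $t_k$ acts through the central character of $\pi^0_\mu$, that is, by
$$
\prod_\theta\prod_{(i,j)\in\mu(\theta)}(-1)^{d(\theta)-1}q^{d(\theta)(j-i)}=\det\phi_\mu(\sigma).
$$
Passing to $(\pi_\lambda)_N$ multiplies this scalar by $q^{k(n-k)/2}$ for the normalisation and by $q^{k(1-n)/2}$ for the twist. The result is $q^{-\binom k2}\det\phi_\mu(\sigma)$. By Proposition~\ref{prop:unip} and Lemma~\ref{lem:fixed}, this is also the scalar by which $c_k$ acts on $(\pi^0_\mu)^{K_1}\otimes\pi'_\mu$. The image of $\pi_\lambda^{K_1}$ lies in the sum of these spaces.
\end{proof}

\begin{prop}\label{prop:psi}
There is a unique $R$-algebra homomorphism $\psi:\HH_R\to RG_n$ which is the identity on $RG_n$ and takes $\ee t_k\ee$ to $c_k\ee_{U_k}\ee_{\bar U_k}$ for all $k$. If $R=\C$, then $\HH_\C$ acts on each $\pi_\lambda^{K_1}$ through $\psi$.
\end{prop}

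\begin{proof}
By Lemma~\ref{lem:fixed}, the actions on the spaces $\pi_\lambda^{K_1}$ define a homomorphism
$$
\psi:\HH_\C\to\prod_{\|\lambda\|=n}\operatorname{End}(\pi_\lambda^{K_1})=\C G_n,
$$
which is the identity on $\C G_n$.

Let $J$ and $\bar J$ be the inverse images of $U_k$ and $\bar U_k$ in $GL_n(\mathfrak o)$. Conjugation by $t_k$ takes $\bar J$ onto $J$, and takes the lower block unitriangular matrices over $\mathfrak o$ into $K_1$. Hence, for $v\in\pi_\lambda^{K_1}$,
$$
\ee t_kv=\ee t_k\ee_{\bar U_k}v=t_k\ee_{\bar U_k}v,
$$
and this vector is fixed by $J$. So is $c_k\ee_{U_k}\ee_{\bar U_k}v$. By Lemma~\ref{lem:jacquet}, the two vectors have the same image in $(\pi_\lambda)_N$. By (d) they are equal. Thus $\psi(\ee t_k\ee)=c_k\ee_{U_k}\ee_{\bar U_k}$.

Since $K_1$ is a pro-$p$ group, the elements $\ee g\ee$, one for each double coset, form a basis of $\HH_R$. By the Cartan decomposition, $g=g_1tg_2$, where $g_1,g_2\in GL_n(\mathfrak o)$ and $t$ lies in the monoid generated by $t_1,\dots,t_n,t_n^{-1}$. The group $GL_n(\mathfrak o)$ normalises $K_1$. For $t,t'$ in this monoid, the Iwahori factorisation of $K_1$ gives $\ee t\ee t'\ee=\ee tt'\ee$. So $\HH_R$ is generated by $RG_n$, the $\ee t_k\ee$ and $(\ee t_n\ee)^{-1}$. This proves uniqueness.

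By Proposition~\ref{prop:unip}, $\psi(\ee t_n\ee)=c_n$ is a unit of $AG_n$. Therefore $\psi(\HH_A)\subseteq AG_n$, and we may extend scalars from $A$ to $R$.
\end{proof}

The operator $\ee_{U_k}\ee_{\bar U_k}$ is closely related to the braiding of Joyal and Street \cite{JS}. Tolmachov \cite{To} has studied a different, categorical, lift of the classical evaluation map.

\section{Centres and blocks}

We return to arbitrary $\epsilon$, except where $\psi$ is concerned.

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
By Theorem~\ref{thm:expand}, the map
$$
\alpha\mapsto\sum_{m=0}^n(-\epsilon)^mQ^{\binom m2}\ch\zeta_m(\alpha)\qquad(\alpha\in\Lambda_{\le n})
$$
is a composite of three maps. The first multiplies $\Lambda_j$ by $\epsilon^j$. The second is $\Gamma$. The third multiplies by $\EE$ and discards the terms of degree greater than $n$. Each is an automorphism of $\Lambda_{\le n}$: the second by Theorem~\ref{thm:integral}, and the third because \eqref{eq:E} has integral terms and constant term $1$. Since $Q$ is a unit and $\ch$ identifies $Z(AG_m)$ with $\Lambda_m$, the theorem follows.
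\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:ranks}, applied in all ranks at least $n$, shows that
$$
\zeta_n(\Lambda)=\zeta_n(\Lambda_{\le n})=Z(AG_n).
$$
So the elements $E_r(w_f)$ with $rd(f)\le n$ lie in $Z(AG_n)$ and generate it. The class sums are a basis of the centre over any ring, so these elements also generate $Z(RG_n)$. It remains to prove that $E_r(w)\in AG_n$ for every $w=s\sigma^k$.

Suppose that $k\ge1$. Let $f$ be the orbit of the image of $s$ in $M_k$, and put $b=k/d(f)$. By Lemma~\ref{lem:trace}, the matrices $\phi_\lambda(w)$ and $\phi_\lambda(w_f)^b$ have the same eigenvalues. Hence $E_r(w)=\zeta_n(\alpha)$, where $\alpha\in\Lambda$ is the $r$th elementary symmetric function of the $b$th powers of the letters of $X_f$.

Suppose that $k\le0$. Assemble the $\phi_\lambda$ into one homomorphism $\phi:W\to GL_n(Z(\C G_n))$. By Proposition~\ref{prop:unip} and the Cayley--Hamilton theorem, $\phi(\sigma)^{-1}$ is a polynomial in $\phi(\sigma)$ over $Z(AG_n)$. Therefore
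$$
\phi(w)=\phi(s\sigma)\phi(\sigma)^{k-1}=\sum_{j\ge1}y_j\,\phi(s\sigma^j)
$$
for finitely many $y_j\in Z(AG_n)$. By Amitsur's formula \cite{Am}, the coefficients of the characteristic polynomial of a linear combination of matrices are polynomials over $\Z$ in the scalars and in the coefficients of the characteristic polynomials of non-empty products of those matrices. All such products here are covered by the case $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
The homomorphism $\psi$ is given by Proposition~\ref{prop:psi}. It is surjective, so it maps centre into centre. To see that it is surjective on centres, we may assume that $R=A$.

Identify $W$ with the tame Weil group of $F$ by local class field theory, choosing $\sigma$ to correspond to $\varpi^{-1}$. Then $\nu$ corresponds to the absolute value. Let $\rec(\pi)$ be the semisimple Langlands parameter of an irreducible representation $\pi$. The parameter $\rec(\rho_\theta)$ is tame, and its restriction to $I$ is the sum of the characters in $\theta$ \cite{BH}. Its determinant corresponds to the central character, so it takes $\sigma$ to $(-1)^{d(\theta)-1}$. These properties characterise $\phi_\theta$. Hence
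\begin{equation}\label{eq:rec}
\rec(\pi_\lambda)=\phi_\lambda\otimes\nu^{(1-n)/2}.
\end{equation}

Let $\ell\ne p$ be a prime. Let $\mathcal O$ be the ring obtained by adjoining $\sqrt q$ to the Witt vectors of $\overline\F_\ell$, and embed it in $\C$. We use the following consequence of the local Langlands correspondence in families, proved by Helm and Moss \cite{He,HM}; see also \cite[Chapter IX]{FaS}. For each $r$ and each element $w$ of the Weil group, the centre of the category of smooth $\mathcal O[GL_n(F)]$-modules contains an element which acts on every irreducible complex representation $\pi$ by $\tr\bigwedge^r\rec(\pi)(w)$.

The action of this element on $\mathcal O[GL_n(F)/K_1]$ gives a central element of $\HH_{\mathcal O}$. By \eqref{eq:rec} and Proposition~\ref{prop:psi}, its image under $\psi$ is $E_r(w)$ times a power of $\sqrt q$. By Theorem~\ref{thm:main}, $\psi$ maps $Z(\HH_{\mathcal O})$ onto $Z(\mathcal OG_n)$.

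The algebra $\HH_A$ is finitely generated and $\mathcal O$ is flat over $A$, so $Z(\HH_{\mathcal O})=\mathcal O\otimes_AZ(\HH_A)$. The cokernel of $Z(\HH_A)\to Z(AG_n)$ is thus a finitely generated $A$-module whose localisation at every prime $\ell\ne p$ is zero. Hence it is zero.
\end{proof}

For the general linear groups, the proof gives the coefficients of the generators in closed form.

\begin{cor}\label{cor:explicit}
Let $\epsilon=1$ and $\alpha\in\Lambda_j$. The coefficient of $g\in G_n$ in $\zeta_n(\alpha)$ is
$$
\sum_{k\le j}q^{\,j-k(n+2j-2k)}\sum_{V}\ \sum_{(x,u)\in\mathcal P(k,j)/G_{j-k}}\alpha\big((g|_V)_x\,u\big),
$$
where $V$ runs over the $k$-dimensional subspaces of $\F_q^n$ containing the image of $g-1$, and $g|_V$ is written in any basis of $V$. In particular, each $E_r(w_f)$ is a non-negative combination of class sums.
\end{cor}

\begin{proof}
For $\beta\in\Lambda_k$, the value of $\beta\,e_{n-k}(X_1)$ at $g$ is $q^{\binom{n-k}2}\sum_V\beta(g|_V)$. Substitute this and Proposition~\ref{prop:count} into Theorem~\ref{thm:expand}; the signs cancel. For the last statement, note that $e_r(X_f)$ is a positive multiple of the characteristic function of a class.
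\end{proof}

Finally we recover the theorem of Fong and Srinivasan \cite{FoS} (see also \cite{Bro}), in a form which is the same for both families of groups and for all primes $\ell\ne p$. Fix a maximal ideal above $\ell$ in the integral closure of $A$ in $\C$. The matrices $\phi_\lambda(w)$ have entries in this ring, so they can be reduced modulo the ideal.

\begin{cor}\label{cor:blocks}
The characters $\chi_\lambda$ and $\chi_\mu$ of $G_n$ lie in the same $\ell$-block if and only if the reductions of $\phi_\lambda$ and $\phi_\mu$ have the same composition factors, counted with multiplicity.
\end{cor}

\begin{proof}
The characters lie in the same block exactly when $\omega_\lambda$ and $\omega_\mu$ have the same reduction on $Z(AG_n)$. By Theorem~\ref{thm:main}, this means that the reductions of $\phi_\lambda(w)$ and $\phi_\mu(w)$ have the same characteristic polynomial for all $w\in W$. Now apply the Brauer--Nesbitt theorem.
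\end{proof}

For unipotent characters, the condition is that the two partitions have the same multiset of residues $Q^{j-i}$ modulo $\ell$. Equivalently, they have the same $e$-core, where $e$ is the order of $Q$ modulo $\ell$.

\begin{thebibliography}{99}

\bibitem{Am} S. A. Amitsur, \emph{On the characteristic polynomial of a sum of matrices}, Linear and Multilinear Algebra \textbf{8} (1980).

\bibitem{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem{BK} C. Bonnaf\'e and R. Kessar, \emph{On the endomorphism algebras of modular Gelfand--Graev representations}, J. Algebra \textbf{320} (2008).

\bibitem{Bro} M. Brou\'e, \emph{Les $\ell$-blocs des groupes $GL(n,q)$ et $U(n,q^2)$ et leurs structures locales}, Ast\'erisque \textbf{133--134} (1986).

\bibitem{Bru} J. Brundan, \emph{Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal O$}, Represent. Theory \textbf{12} (2008).

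\bibitem{BH} C. J. Bushnell and G. Henniart, \emph{Explicit functorial correspondences for level zero representations of $p$-adic linear groups}, J. Number Theory \textbf{131} (2011).

\bibitem{DJ} R. Dipper and G. James, \emph{Blocks and idempotents of Hecke algebras of general linear groups}, Proc. London Math. Soc. \textbf{54} (1987).

\bibitem{FH} H. K. Farahat and G. Higman, \emph{The centres of symmetric group rings}, Proc. Roy. Soc. London Ser. A \textbf{250} (1959).

\bibitem{FaS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem{FoS} P. Fong and B. Srinivasan, \emph{The blocks of finite general linear and unitary groups}, Invent. Math. \textbf{69} (1982).

\bibitem{FG} A. R. Francis and J. J. Graham, \emph{Centres of Hecke algebras: the Dipper--James conjecture}, J. Algebra \textbf{306} (2006).

\bibitem{GHT} A. M. Garsia, M. Haiman and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999).

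\bibitem{Gr} J. A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955).

\bibitem{He} D. Helm, \emph{Curtis homomorphisms and the integral Bernstein center for $GL_n$}, Algebra Number Theory \textbf{14} (2020).

\bibitem{HM} D. Helm and G. Moss, \emph{Converse theorems and the local Langlands correspondence in families}, Invent. Math. \textbf{214} (2018).

\bibitem{HMSW} J. Hu, A. Mathas, L. Shi and B. Webster, \emph{The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties}, arXiv:2610.25101.

\bibitem{JS} A. Joyal and R. Street, \emph{The category of representations of the general linear groups over a finite field}, J. Algebra \textbf{176} (1995).

\bibitem{Ju} A.-A. A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974).

\bibitem{KR} A. S. Kannan and C. Ryba, \emph{Stable centres II: finite classical groups}, arXiv:2112.01467.

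\bibitem{Ka} N. Kawanaka, \emph{Generalized Gelfand--Graev representations and Ennola duality}, Adv. Stud. Pure Math. \textbf{6} (1985).

\bibitem{KL} A. Kret and E. Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012).

\bibitem{LM} E. Lapid and A. M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. \textbf{136} (2014).

\bibitem{LiS} T.-J. Li and J. Shotton, \emph{On endomorphism algebras of Gelfand--Graev representations II}, Bull. London Math. Soc. \textbf{55} (2023).

\bibitem{LuS} G. Lusztig and B. Srinivasan, \emph{The characters of the finite unitary groups}, J. Algebra \textbf{49} (1977).

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996).

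\bibitem{Mu} G. E. Murphy, \emph{The idempotents of the symmetric group and Nakayama's conjecture}, J. Algebra \textbf{81} (1983).

\bibitem{Re} M. Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory \textbf{8} (2005).

\bibitem{SZ} P. Schneider and E.-W. Zink, \emph{$K$-types for the tempered components of a $p$-adic general linear group}, J. Reine Angew. Math. \textbf{517} (1999).

\bibitem{Sp} T. A. Springer, \emph{A formula for the characteristic function of the unipotent set of a finite Chevalley group}, J. Algebra \textbf{62} (1980).

\bibitem{TV} N. Thiem and C. R. Vinroot, \emph{On the characteristic map of finite unitary groups}, Adv. Math. \textbf{210} (2007).

\bibitem{To} K. Tolmachov, \emph{Towards a functor between affine and finite Hecke categories in type $A$}, Ph.D. thesis, MIT, 2018.

\bibitem{WW} J. Wan and W. Wang, \emph{Stability of the centers of group algebras of $GL_n(q)$}, Adv. Math. \textbf{349} (2019).

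\bibitem{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980).

\end{thebibliography}
\end{document}
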